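\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bA{\mathbb{A}}
\newcommand\bB{\mathbb{B}}
\newcommand\bC{\mathbb{C}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\Ga{\mathbb{G}_{\mathrm{a}}}
\newcommand\G{\mathbf{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\SC{\mathbf{SC}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem*{CONJ}{Conjecture}
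\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\begin{document}

\title[Complex, $p$-adic and pseudo-exponentiation]{On Zilber's conjecture and the comparison of the complex and $p$-adic exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Schanuel's conjecture is equivalent to the existence of a field isomorphism from Zilber's pseudo-exponential field onto $\bC$ which commutes with exponentiation up to radicals of rational numbers. The radicals may be taken from any infinite set of primes. Combining this with a $p$-adic counterpart, we deduce from the complex and $p$-adic Schanuel conjectures, proofs of which have recently been announced, that some field isomorphism $\bC_p\simeq\bC$ carries the $p$-adic exponential to the complex one up to algebraic factors. No isomorphism does so up to a group of finite rank.

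The proofs rest on the construction of a twist by radicals which removes all unlikely intersections from a bounded family of subvarieties of a torus.
\end{abstract}
\maketitle

\section{Introduction}

Zilber constructed in \cite{Zil05} an algebraically closed field $\bB$ of the cardinality of the continuum with an exponential map $\exp_\bB$, and characterized it by a short list of axioms (see also \cite{BK18}). Two of these axioms are difficult for $\bC$. The first is Schanuel's conjecture. The second asks that every system of exponential equations which is not overdetermined have a \emph{generic} solution. The mere existence of solutions is known in special cases \cite{BM17,AKM23,Gal23}. Passing from solutions to generic ones is a separate Diophantine problem, even when Schanuel's conjecture is granted. Kirby and Zilber \cite{KZ14} solve it under the Zilber--Pink conjecture for tori, Mantova and Zannier \cite{Man16} treat plane curves, and Bays \cite{Bay26} reduces it to a question on solutions with algebraic exponentials.

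Kirby \cite{Kir19} proposed to approach the comparison of $\bB$ with $\bC$ by \emph{blurring}, that is, by regarding the exponential as defined only modulo a subgroup of the multiplicative group. He proved that $\bC$ becomes quasiminimal when this subgroup is countable and dense. He obtained an isomorphism with $\bB$ for a large subgroup, namely the multiplicative group of the field of all exponentially algebraic numbers. That field contains $e$, $\pi$ and the non-degenerate solutions of all exponential systems over $\bQ$, so the isomorphism gives no control on their exponentials. Blurring has since been applied to the Tate uniformization over $\bC_p$ by Eterovi\'c and Vermeulen \cite{EV26}.

In this paper we reduce the ambiguity to a group of algebraic numbers, and we bring the $p$-adic exponential into the comparison.

\subsection{The conjecture}

\begin{CONJ}[Zilber]
There is a field isomorphism $j\colon\bB\to\bC$ such that $j(\exp_\bB x)=e^{j(x)}$ for all $x\in\bB$.
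\end{CONJ}

The fields $\bC_p$ and $\bC$ are also abstractly isomorphic, and such an isomorphism is chosen whenever a $p$-adic regulator is compared with a complex one. We ask to what extent it can respect logarithms. Here $\log_p\colon\bC_p^\times\to\bC_p$ is Iwasawa's logarithm, and $\exp_p$ is the exponential series on its disc of convergence.

We name the two transcendence statements which are involved.
\begin{description}
\item[$\SC_\infty$] If $x_1,\dots,x_n\in\bC$ are linearly independent over $\bQ$, then the field generated by the $x_i$ and the $e^{x_i}$ has transcendence degree at least $n$.
\item[$\SC_p$] The same holds for $\exp_p$ and points $x_1,\dots,x_n$ of its disc of convergence.
\end{description}
Proofs of both were announced in December 2026 \cite{OAI26a,OAI26b}. They have not been refereed and we have not checked them. We therefore keep $\SC_\infty$ and $\SC_p$ explicit in every statement, and no proof below depends on these announcements.

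\subsection{The main results}

Let $\mu$ be the group of roots of unity. For a set $\cP$ of prime numbers, let $H_\cP\subset\Qb^\times$ be the group of numbers having a positive power in the group generated by $\cP$. It is divisible, contains $\mu$, and is stable under Galois conjugation.

\begin{THM}\label{thm:A}
Let $\cP$ be any infinite set of primes. Then $\SC_\infty$ holds if and only if there is a field isomorphism $j\colon\bB\to\bC$ such that
\[ j(\exp_\bB x)/e^{j(x)}\in H_\cP\qquad\text{for all }x\in\bB .\]
\end{THM}

This falls short of Zilber's conjecture, which asks that the quotient be $1$. Our method also leaves open the case of a finite set $\cP$. For $\bC_p$, on the other hand, an ambiguity of infinite rank cannot be avoided.

\begin{THM}\label{thm:B}
Let $p$ be a prime number.
\begin{enumerate}
\item $\SC_p$ holds if and only if there is a field isomorphism $j\colon\bC_p\to\bB$ such that $j(y)/\exp_\bB(j(\log_p y))$ is algebraic for all $y\in\bC_p^\times$.
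\item Assume $\SC_\infty$ and $\SC_p$. Every isomorphism between the algebraic closures of $\bQ$ in $\bC_p$ and in $\bC$ extends to a field isomorphism $j\colon\bC_p\to\bC$ such that
\begin{equation}\label{eq:quotient}
 j(y)/e^{j(\log_p y)}
\end{equation}
is algebraic for all $y\in\bC_p^\times$.
\item For every field isomorphism $j\colon\bC_p\to\bC$, the numbers \eqref{eq:quotient} form a group of infinite rank.
\end{enumerate}
\end{THM}

Under the hypotheses of (2), the field $\bC$ thus carries a complete $p$-adic absolute value with the following property: whenever $\sum x^n/n!$ converges for it, the sum is an algebraic multiple of $e^x$.

Solutions of blurred exponential systems exist by density, as in \cite{Kir19}. The difficulty is to find generic ones. Schanuel's inequality and the weak Zilber--Pink theorem show that a non-generic solution gives an unlikely intersection between a subvariety $W$ of $\Gm^n$ and a translate of a subtorus. Both vary with the solution. We do not bound these intersections. We use the ambiguity to move off all of them at once, by means of the following result. For $y\in\Gm^n$ and $a\in\bZ^n$ we write $y^a=\prod_i y_i^{a_i}$.

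\begin{THM}\label{thm:C}
Let $K$ be a finitely generated field of characteristic zero, $\Delta\subset\overline K{}^\times$ a group of finite rank, $n$ and $D$ positive integers, and $\cP$ an infinite set of primes. There are a finite set $S\subset\cP$ and a point $\alpha\in H_S^n$ with the following property.

Let $W\subseteq\Gm^n$ be a closed subset defined by equations of degree at most $D$ over $K$, let $R\subseteq\bQ^n$ be a subspace with $\dim R>\dim W$, and let $\beta\in(\Qb^\times)^n$ have coordinates which are units at all places above $S$. Then no point $y\in W(\overline K)$ satisfies
\[ \big(y/(\alpha\beta)\big)^a\in\Delta\qquad\text{for all }a\in R\cap\bZ^n.\]
\end{THM}

The proof compares the ramification which $\alpha$ imposes on $y$ with the ramification allowed by the equations of $W$.

\subsection{Organisation of the paper}

In \S\ref{sec:unlikely} we study the varieties attached to minimal exponential systems and we prove Theorem~\ref{thm:C}. In \S\ref{sec:blurred} we construct generic solutions. In \S\ref{sec:unique} we prove a uniqueness theorem for blurred exponential fields. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:applications}, together with two corollaries.

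\section{Unlikely intersections}\label{sec:unlikely}

Throughout, $F$ is an algebraically closed field of characteristic zero and $\G=\Ga\times\Gm$. We write the group law of $\G^n$ additively and its points as $b=(x,y)$, with $x\in\Ga^n$ and $y\in\Gm^n$. For $a\in\bZ^n$ we put $a\cdot b=(a\cdot x,y^a)\in\G$.

Let $R\subseteq\bQ^n$ be a subspace. A basis of $R\cap\bZ^n$ defines a homomorphism $\pi_R\colon\G^n\to\G^{\dim R}$. Its kernel is the product $R^\perp\times T_R$ of a linear subspace and a subtorus, both of dimension $n-\dim R$.

\subsection{Simple varieties}

\begin{definition}\label{def:simple}
An irreducible closed subvariety $V\subset\G^n$ of dimension $n\geq1$ is \emph{simple} if
\begin{enumerate}
\item[(i)] for $0\neq a\in\bZ^n$, neither $a\cdot x$ nor $y^a$ is constant on $V$;
\item[(ii)] $\dim\pi_R(V)>\dim R$ for every subspace $R$ other than $0$ and $\bQ^n$.
\end{enumerate}
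\end{definition}

Translates of simple varieties are simple. Simple varieties are free and rotund in the sense of \cite{BK18}. The next lemma is a standard consequence of Ax's theorem.

\begin{lemma}\label{lem:omega}
If $V$ is simple, the form $\omega=\bigwedge_{i=1}^n(dx_i-dy_i/y_i)$ is non-zero on $V$.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero $F$-derivation $\partial$ of $F(V)$ with $\partial x_i=\partial y_i/y_i$ for all $i$. Let $C=\ker\partial$ and $R=\{a\in\bQ^n: a\cdot x\in C\}$, so that $R\neq\bQ^n$. The coordinates of $\pi_R$ lie in $C$, whence $\td(C/F)\geq\dim R$.

By \cite[Thm.~3]{Ax71}, $m\geq1$ pairs $(u_i,w_i)$ with $\partial u_i=\partial w_i/w_i$ generate a field of transcendence degree at least $m+1$ over $C$, provided that the $u_i$ are $\bQ$-linearly independent modulo $C$. Applied to a complement of $R$, this gives $\td(F(V)/C)\geq n-\dim R+1$. This contradicts $\dim V=n$.
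\end{proof}

\subsection{Large fibres}

We recall the weak Zilber--Pink theorem for tori \cite{Poi01,Zil02} (see also \cite{BMZ07}).

\begin{theorem}\label{thm:weakZP}
Given a constructible family of closed subvarieties $W$ of a torus $T$, there is a finite set of non-trivial characters of $T$ with the following property. If an irreducible subvariety $U\subseteq W$ lies in a coset of a subtorus $T'$, and $\dim U>\dim W-\codim T'$, then one of these characters is constant on $U$.
\end{theorem}

The same statement holds for a constructible family of subvarieties $Y\subseteq\bA^n\times T$ and for $U\subseteq Y$ whose projection to $T$ lies in a coset of $T'$ (cf.\ \cite[\S11]{BK18}). Indeed, let $e$ be the dimension of the fibre of $Y\to T$ over a general point of the image of $U$, and let $W$ be the closure of the set of points of $T$ with fibre of dimension at least $e$. These $W$ vary in a constructible family, and $\dim W\leq\dim Y-e$. The image of $U$ lies in $W$ and has dimension at least $\dim U-e$, so Theorem~\ref{thm:weakZP} applies to its closure.

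The following proposition serves the same purpose as the reduction to algebraic exponentials in \cite{Bay26}.

\begin{proposition}\label{prop:fibres}
Let $V\subset\G^n$ be simple. There is a closed subset $Z\subsetneq V$ with the following property. Let $R\neq0$, and let $U\subseteq V$ be an irreducible closed subvariety, not contained in $Z$, such that $\pi_R$ is constant on $U$ and $\dim U\geq n-\dim R$. Then $U=L\times\{y\}$, where $L$ is a translate of $R^\perp$ and $y\in\Gm^n$.
\end{proposition}

\begin{proof}
Let $U$ be irreducible, with $\pi_R$ constant on $U$ and $\dim U\geq n-\dim R$. Pick $(x_0,y_0)\in U$ and put $L=x_0+R^\perp$. Let $R'\supseteq R$ be the span of all $a\in\bZ^n$ such that $y^a$ is constant on $U$. We claim that there are a subspace $R''\subseteq R'$, belonging to a finite set $\Sigma$ which depends only on $V$, and an irreducible component $Y\supseteq U$ of $V\cap(L\times y_0T_{R''})$ such that
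\begin{equation}\label{eq:typical}
\dim Y\geq\dim U+\dim R'-\dim R''.
\end{equation}
Start from $R''=0$. For fixed $R''$, and for all affine subspaces $L$ and all $y_0$, the components $Y$ translated by $y_0^{-1}$ lie in one constructible family of subvarieties of $\bA^n\times T_{R''}$. If \eqref{eq:typical} fails, apply the above variant of Theorem~\ref{thm:weakZP} to $T_{R'}\subseteq T_{R''}$. We get a non-trivial character of $T_{R''}$, taken from a finite set, which is constant on the translate of $U$. Adjoin a lift of it to $R''$ and repeat. This stops after at most $n$ steps, and the claim follows.

Since $R'\supseteq R+R''$, inequality \eqref{eq:typical} gives
\begin{equation}\label{eq:dimY}
\dim Y\geq n-\dim(R\cap R'').
\end{equation}
On $Y$, the functions $y^a$ with $a\in R''$ and $a\cdot x$ with $a\in R$ are constant. Hence $\dim\pi_{R''}(Y)\leq\dim R''-\dim(R\cap R'')$, and every component of every fibre of $\pi_{R''}$ on $Y$ has dimension at least $n-\dim R''$.

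For $R''\neq0,\bQ^n$, the points of $V$ at which the fibre of $\pi_{R''}|_V$ has local dimension at least $n-\dim R''$ form a closed subset, which is proper by (ii). Let $Z$ be the union of these subsets for $R''\in\Sigma\setminus\{0,\bQ^n\}$. If $U\not\subseteq Z$, then $R''$ is $0$ or $\bQ^n$. In the first case $Y=V$ by \eqref{eq:dimY}, which contradicts (i) because $R\neq0$. In the second case $U\subseteq L\times\{y_0\}$, with equality by dimension.
\end{proof}

\subsection{Twisting by radicals}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first choose $S$ and $\alpha$. After a finite extension, $K$ contains a maximal multiplicatively independent subset of $\Delta$. Choose a finitely generated subring of $K$, with fraction field $K$ and smooth over $\bZ$, in which these elements are units. For all but finitely many primes $\ell$, its localization at a minimal prime over $\ell$ is a discrete valuation ring with uniformizer $\ell$. Extending this valuation, we obtain a valuation $v$ of $\overline K$ such that
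\begin{equation}\label{eq:valuation}
v(K^\times)=\bZ,\qquad v(\ell)=1,\qquad v(\Delta)=0 .
\end{equation}

By B\'ezout's theorem there is $D'$, depending only on $n$ and $D$, with the following property. For every $W$ as in the statement and every $I\subseteq\{1,\dots,n\}$ with $\#I>\dim W$, some non-zero polynomial $Q_I\in K[Y_i:i\in I]$ of degree at most $D'$ vanishes on $W$. Let $\mathcal M$ be the finite set of subgroups of $\bZ^n$ generated by vectors with entries in $[-D',D']$, and put $m=(n-1)\cdot\#\mathcal M+1$. Choose a prime $q>m$ which exceeds the index of each $M\in\mathcal M$ in $\bQ M\cap\bZ^n$.

Let $S=\{\ell_1,\dots,\ell_m\}\subset\cP$ consist of distinct primes admitting valuations $v_1,\dots,v_m$ as in \eqref{eq:valuation}, and put
\[ \alpha_i=\prod_{s=1}^m\ell_s^{\,s^{i-1}/q}\qquad(1\leq i\leq n).\]

Suppose that $W$, $R$, $\beta$ and $y$ contradict the statement, and let $r=\dim R\geq1$. For each $s$, let $M_s\in\mathcal M$ be generated by the vectors $u$ with entries in $[-D',D']$ such that $v_s(y^u)\in\bZ$. If $\#I=r$, then two distinct terms of the vanishing sum $Q_I(y)$ have the same valuation at $v_s$. Their coefficients lie in $K$, so the difference of their exponents is a non-zero element of $M_s$ supported on $I$. Thus $\bQ M_s$ meets every coordinate subspace of dimension $r$ non-trivially. Every subspace of $\bQ^n$ has a coordinate complement, so $\dim\bQ M_s>n-r$. Therefore $\bQ M_s\cap R\neq0$.

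By the choice of $m$, one group $M$ equals $M_s$ for $n$ different values of $s$. Let $a\in\bZ^n$ be a primitive vector in $\bQ M\cap R$. Then $ea\in M$ for some integer $e$ prime to $q$. For these $n$ values of $s$ we have $e\cdot v_s(y^a)\in\bZ$. On the other hand $v_s$ vanishes on $\Delta$ and on $\beta^a$, so
\[ v_s(y^a)=v_s(\alpha^a)=\frac1q\sum_{i=1}^n a_is^{i-1}.\]
The polynomial $\sum_i a_iX^{i-1}$ has degree less than $n$ and has $n$ distinct roots modulo $q$. Hence $q$ divides $a$, a contradiction.
\end{proof}

\section{Blurred exponential fields}\label{sec:blurred}

\subsection{Spaces and predimension}

We use the formalism of predimensions \cite{Hru93,Zil05,BK18}. A \emph{space} is a divisible subgroup of $\G(F)$ containing the torsion subgroup $\{0\}\times\mu$. Spaces correspond to $\bQ$-subspaces of $\G(F)$ modulo torsion, and all notions of linear algebra refer to this structure. For a space $A$, we denote by $x(A)$ and $y(A)$ its two projections, and by $k(A)$ the algebraic closure of the field which they generate. The space generated by $A$ and a tuple or set $b$ is written $A\langle b\rangle$.

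If $A\subseteq B$ and $\dim(B/A)<\infty$, we say that $B$ is \emph{finite} over $A$ and we put
\[ \delta(B/A)=\td\big(k(B)/k(A)\big)-\dim(B/A).\]
This is additive in towers. Whenever $B$ is finite over $B\cap C$, one has
\begin{equation}\label{eq:submodular}
\delta\big((B+C)/C\big)\leq\delta\big(B/(B\cap C)\big).
\end{equation}

A space $A$ is \emph{strong} in a larger space $E$ if $\delta(B/A)\geq0$ for all $B\subseteq E$ finite over $A$. A directed union of strong spaces is strong, because the linear dimension and the transcendence degree of a tuple over the union are attained over one of its members.

The \emph{relation space} of $b\in\G(F)^n$ over $A$ is the span $R\subseteq\bQ^n$ of the $a\in\bZ^n$ with $a\cdot b\in A$. The \emph{locus} of $b$ over $k(A)$ is the smallest closed subvariety defined over $k(A)$ which contains $b$. If $A$ is strong in $E$ and $b\in E^n$, this locus $U$ satisfies
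\begin{equation}\label{eq:locus}
\dim U\geq n-\dim R,\qquad\text{and $\pi_R$ is constant on $U$.}
\end{equation}

\subsection{Schanuel's inequality}

We use the following properties of $\bB$ \cite{Zil05,BK18}. The homomorphism $\exp_\bB\colon\bB\to\bB^\times$ is surjective, its kernel is $\tau\bZ$ with $\tau$ transcendental, and it satisfies the analogue of $\SC_\infty$. Moreover, if $V$ is simple and defined over a finitely generated field $K$, then the set of points $(x,\exp_\bB x)$ which are generic in $V$ over $K$ is non-empty and at most countable.

From now on, $(F,\Gamma,N,H)$ is one of the following.
\begin{itemize}
\item $F$ is $\bC$ (with $\tau=2\pi i$) or $\bB$; $\Gamma=\{(x,\zeta\exp x):x\in F,\ \zeta\in\mu\}$; $N=\bQ\tau\times\mu$; and $H$ is $\Qb^\times$, or $H_\cP$ for an infinite set $\cP$.
\item $F=\bC_p$; $\Gamma=\{(\log_py,y):y\in\bC_p^\times\}$; $N=\{0\}\times H_{\{p\}}$; and $H=\Qb^\times$.
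\end{itemize}
Recall that $\log_p$ is surjective with kernel $H_{\{p\}}$. In all cases $\Gamma$ is a space, and both of its projections are surjective.

Schanuel's statement for $F$ is equivalent to $N$ being strong in $\Gamma$. For $\bC$ and $\bB$ this uses only that $\tau$ is transcendental. For $\bC_p$, one multiplies a basis of $x(B)$ by a power of $p$ to bring it into the disc of convergence.

Put
\[ \Gamma_H=\Gamma+(\{0\}\times H),\qquad \Lambda=\{x:(x,h)\in\Gamma\text{ for some }h\in H\},\qquad A_0=\Lambda\times H.\]
The $\bQ$-vector space $\Lambda$ has countably infinite dimension, and $A_0\subset\Gamma_H$. For $(x,y)\in\Gamma_H$ we have
\begin{equation}\label{eq:kernels}
x\in\Lambda\iff y\in H .
\end{equation}
Consider the following condition, which depends only on the pair $(F,\Gamma_H)$.
\begin{description}
\item[(S)] A basis of $\Lambda$ is algebraically independent over $\bQ$, and $A_0$ is strong in $\Gamma_H$.
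\end{description}

\begin{lemma}\label{lem:S}
Condition \textup{(S)} holds if and only if $N$ is strong in $\Gamma$.
\end{lemma}

\begin{proof}
Let $E=\Gamma\cap A_0$. Then $N\subset E$, $k(E)=k(A_0)$ and $\Gamma/E=\Gamma_H/A_0$. So $A_0$ is strong in $\Gamma_H$ if and only if $E$ is strong in $\Gamma$. As $y(E)$ consists of algebraic numbers, we have $\delta(A/N)\leq0$ for all $A\subset E$ finite over $N$. Equality for all such $A$ is the first half of (S).

If $N$ is strong, then equality holds. Each such $A$ is then strong, and so is their union $E$. Conversely, assume (S) and let $B\subset\Gamma$ be finite over $N$. By \eqref{eq:submodular},
\[\delta(B/N)=\delta\big(B/(B\cap E)\big)\geq\delta\big((B+E)/E\big)\geq0.\qedhere\]
\end{proof}

\subsection{Generic solutions}

\begin{proposition}\label{prop:generic}
Assume \textup{(S)}, and let $V\subset\G^n$ be simple.
\begin{enumerate}
\item If $V$ is defined over a finitely generated field $K$, then at most countably many points of $V\cap\Gamma_H^n$ are generic in $V$ over $K$.
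\item If $B\subset\Gamma_H$ is finite over $A_0$, then some $b\in V\cap\Gamma_H^n$ is linearly independent over $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define a map $\Phi$ on $V(F)$ by $\Phi(x,y)=ye^{-x}$ if $F=\bC$, and by $\Phi(x,y)=\log_py-x$ if $F=\bC_p$. By the inverse function theorem, $\Phi$ is a local homeomorphism on the set $V^\circ$ of smooth points where $\omega\neq0$. This Zariski open set is non-empty by Lemma~\ref{lem:omega}.

(1) For $\bB$, apply the axiom recalled above to the countably many varieties $V-(0,h)$ with $h\in H^n$. In the other cases, $V\cap\Gamma_H^n$ is a countable union of fibres of $\Phi$. A generic point lies in $V^\circ$, so it is isolated in its fibre. We conclude because $V(F)$ is a separable metric space.

(2) Consider the spaces $B_0\subset\Gamma$, finite over $N$, such that $B\subseteq A_0+B_0$ and $V$ is defined over $k(B_0)$. By Lemma~\ref{lem:S} we may choose one with $\delta(B_0/N)$ minimal. It is strong in $\Gamma$. Let $K$ be a finitely generated field of definition of $V$ with $x(B_0)\subset K$ and $\overline K=k(B_0)$. Put $\Delta=y(B_0)$, a group of finite rank.

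It suffices to find $b=(x,y)\in V\cap\Gamma_H^n$ generic over $K$. Indeed, a relation $a\cdot b\in A_0+B_0$ gives $y^a\in\overline K$, and then $a=0$ by Definition~\ref{def:simple}(i). For $\bB$ such a point exists by the axiom.

Let $F=\bC$ or $\bC_p$, and let $Z$ be as in Proposition~\ref{prop:fibres}. Fix a prime $\ell_0\in H$, taking $\ell_0=p$ if $F=\bC_p$. Let $D$ bound the degrees of a system of equations of $V$ over $K$. Apply Theorem~\ref{thm:C} to $K$, $\Delta$, $n$, $D$ and the set of primes in $H$ other than $\ell_0$. This gives $S$ and $\alpha\in H^n$.

The group $H'$ of elements of $H$ which are units above $S$ is dense in $F^\times$. For $\bC$ this is because it contains $\ell_0^{\bQ}\mu$, and for $\bC_p$ it follows from weak approximation in number fields. In the latter case $\log_pH'$ is dense in $\bC_p$. Since $\Phi(V^\circ\setminus Z)$ is open and non-empty, there are $b=(x,y)\in V\setminus Z$ and $\beta\in (H')^n$ such that
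\[ \gamma:=\big(x,\,y/(\alpha\beta)\big)\in\Gamma^n .\]
In particular $b\in\Gamma_H^n$. Let $R$ be the relation space of $\gamma$ over $B_0$, and let $U$ be the locus of $b$ over $\overline K$. As $\alpha\beta$ is algebraic, $U$ is a translate of the locus of $\gamma$, so it satisfies \eqref{eq:locus}.

Suppose that $R\neq0$. By Proposition~\ref{prop:fibres} we have $U=L\times\{y\}$ with $L=x+R^\perp$, and so $y\in\Gm^n(\overline K)$. For $a\in R\cap\bZ^n$ we have $a\cdot x\in K$ and $(y/(\alpha\beta))^a\in\Delta$. In particular $L$ is defined over $K$. Put
\[ W=\{y'\in\Gm^n: L\times\{y'\}\subseteq V\}.\]
Substituting a $K$-rational parametrization of $L$ into the equations of $V$ shows that $W$ is defined over $K$ by equations of degree at most $D$. By Definition~\ref{def:simple}(i), $L\times W$ is a proper closed subset of $V$. Hence $\dim W<n-\dim L=\dim R$. Since $y\in W$, this contradicts the choice of $\alpha$.

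Thus $R=0$, and $U=V$ by \eqref{eq:locus}.
\end{proof}

\section{A uniqueness theorem}\label{sec:unique}

\subsection{The statement}

\begin{theorem}\label{thm:unique}
Let $(F,\Gamma_H)$ and $(F',\Gamma'_H)$ be two of the structures of \S\ref{sec:blurred}, with the same group $H$, both satisfying \textup{(S)}. Let $\sigma$ be an isomorphism between the algebraic closures of $\bQ$ in $F$ and in $F'$, and let $\phi\colon\Lambda\to\Lambda'$ be a $\bQ$-linear isomorphism. Then $\sigma$ and $\phi$ extend to a field isomorphism $F\to F'$ carrying $\Gamma_H$ onto $\Gamma'_H$.
\end{theorem}

This is a variant of the categoricity theorems of \cite{Zil05,BK18}. Our base $A_0$ has infinite rank and $k(A_0)$ is not closed under exponentiation, so we give a direct proof. It occupies the rest of this section. All spaces lie in $\Gamma_H$, ``strong'' means strong in $\Gamma_H$, and (S) is in force.

\subsection{The free part}

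Consider the subsets $X\subset\Gamma_H$ such that the coordinates of the points of $X$, two for each point, are algebraically independent over $k(A_0)$, and $A_0\langle X\rangle$ is strong. By Zorn's lemma there is a maximal one. We fix it and put $A_1=A_0\langle X\rangle$.

Call a space $B$ \emph{tight} if it is finite over $A_1$ and $\delta(B/A_1)=0$. Every $\gamma\in\Gamma_H$ lies in a tight space. Otherwise $\delta(B/A_1)\geq1$ for all $B\ni\gamma$ finite over $A_1$. Then $\delta(A_1\langle\gamma\rangle/A_1)=1$ and $A_1\langle\gamma\rangle$ is strong, so $\gamma$ could be added to $X$.

Tight spaces are strong. By \eqref{eq:submodular} they are stable under finite sums and intersections. Let $\cL$ be the set of directed unions of tight spaces. Its members are strong, and it is stable under arbitrary non-empty sums and finite intersections. If $A\in\cL$ and $B$ is finite over $A$, then
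\begin{equation}\label{eq:inL}
B\in\cL\iff\delta(B/A)=0.
\end{equation}
Indeed, if $B\in\cL$, then $B=A+C$ with $C$ tight, and $0\leq\delta(B/A)\leq\delta(C/(C\cap A))=0$. Conversely, if $B=A\langle b\rangle$ and $\delta(B/A)=0$, then $C\langle b\rangle$ is tight for all sufficiently large tight $C\subseteq A$.

\begin{lemma}\label{lem:overtight}
If $V\subset\G^n$ is simple and $B$ is tight, then some $b\in V\cap\Gamma_H^n$ is linearly independent over $B$.
\end{lemma}

\begin{proof}
Enlarging $B$, we may assume that $V$ is defined over $k(B)$. Let $d$ be a basis of $B$ over $A_1$. Choose a finite set $X_0\subset X$ and put $E=A_0\langle X_0\rangle$. If $X_0$ is large enough, then $\delta(E\langle d\rangle/E)=0$ and $V$ is defined over $k(E\langle d\rangle)$.

Proposition~\ref{prop:generic}(2) gives $b\in V\cap\Gamma_H^n$ linearly independent over $E\langle d\rangle$. The space $C=E\langle d,b\rangle$ satisfies $\delta(C/E)\leq0$. Linearly independent integral combinations of points of $X\setminus X_0$ have algebraically independent coordinates over $k(E)$. Together with \eqref{eq:submodular}, this gives
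\[ \delta(C/E)\geq\delta\big((C+A_1)/A_1\big)+\delta\big((C\cap A_1)/E\big)\geq\dim\big((C\cap A_1)/E\big).\]
Hence $C\cap A_1=E$, and so $C\cap B=E\langle d\rangle$. Thus $b$ is linearly independent over $B$.
\end{proof}

\subsection{Atoms}

Let $A\in\cL$. An \emph{atom} over $A$ is a member $B$ of $\cL$ which is minimal among those properly containing $A$. It is finite over $A$. Let $b$ be a basis of $B$ over $A$, of length $n$, and let $V$ be its locus over $k(A)$. By \eqref{eq:inL} and minimality, $\dim V=n$ and $V$ satisfies Definition~\ref{def:simple}(ii). If (i) fails, then (ii) forces $n=1$, and one coordinate of $b$ lies in $k(A)$. Otherwise $V$ is simple, and we call $B$ \emph{simple}.

Conversely, let $V$ be simple and defined over $k(A)$, and let $b\in V\cap\Gamma_H^n$ be linearly independent over $A$. By \eqref{eq:locus} its locus is $V$, and by \eqref{eq:inL} the space $A\langle b\rangle$ is a simple atom.

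\begin{lemma}\label{lem:atoms}
Let $A\subseteq C$ belong to $\cL$, and let $B$ be an atom over $A$ with basis $b$.
\begin{enumerate}
\item Either $B\subseteq C$, or $B+C$ is an atom over $C$ with basis $b$. In the second case $b$ has the same locus over $k(C)$ as over $k(A)$.
\item If $B$ is simple and $B'$ is an atom over $A$ with $B+C=B'+C\neq C$, then $B=B'$.
\item If $B$ is simple and lies in a sum of atoms over $A$, then it is one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $B\not\subseteq C$, then $B\cap C=A$. A space $E$ between $C$ and $B+C$ equals $C+(E\cap B)$, so $B+C$ is an atom over $C$. The two loci have the same dimension by \eqref{eq:inL}, so they coincide.

(2) Write $b=b'+c$ with $b'\in (B')^n$ and $c\in C^n$. Then $b'$ is a basis of $B'$ over $A$. By (1), the loci $V$ and $V'$ of $b$ and $b'$ over $k(A)$ satisfy $V=V'+c$. Let $U$ and $R$ be the locus of $c$ over $k(A)$ and its relation space over $A$. The condition $V'+u=V$ is closed in $u$ and defined over $k(A)$, so it holds on $U$. Thus $U-c$ stabilizes $V$.

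By \eqref{eq:locus}, all fibres of $\pi_R$ on $V$ then have dimension at least $n-\dim R$. Since $V$ is simple, $R$ is $0$ or $\bQ^n$. If $R=0$, the stabilizer of $V$ has dimension $n$. Then $V$ is a coset of the product of a linear subspace and a subtorus. By Definition~\ref{def:simple}(i) the subtorus is $\Gm^n$, so $x$ is constant on $V$, which contradicts the same condition. Hence $R=\bQ^n$, that is, $c\in A^n$, and $B=B'$.

(3) The atom $B$ lies in a finite sum $B_1+\dots+B_m$ of the given atoms. Take $m$ minimal and put $C=A+B_1+\dots+B_{m-1}$. By (1) we have $B+C=B_m+C\neq C$, so $B=B_m$ by (2).
\end{proof}

Let $A^+$ be the sum of $A$ and of all atoms over $A$. Let $A^x$ (resp.\ $A^y$) be the space of points of $\Gamma_H$ whose first (resp.\ second) coordinate lies in $k(A)$. Each point of $A^x$ or $A^y$ outside $A$ generates a non-simple atom, and every non-simple atom arises in this way. We have $A^x\cap A^y=A$ because $A$ is strong. Lemma~\ref{lem:atoms}(3) therefore gives
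\begin{equation}\label{eq:socle}
A^+/A=A^x/A\ \oplus\ A^y/A\ \oplus\bigoplus_{B\text{ simple}}B/A .
\end{equation}
Moreover, by \eqref{eq:kernels}, the two projections induce isomorphisms
\begin{equation}\label{eq:explog}
A^x/A\simeq k(A)/x(A),\qquad A^y/A\simeq k(A)^\times/y(A).
\end{equation}

\subsection{Counting atoms}

Put $A_{i+1}=A_i^+$ for $i\geq1$. A tight space is reached from $A_1$ by a finite chain of atoms. By Lemma~\ref{lem:atoms}(1) it lies in some $A_i$, and hence $\Gamma_H=\bigcup_iA_i$.

For a simple variety $V\subset\G^n$ defined over $k(A_i)$, let $\cS_i(V)$ be the set of atoms over $A_i$ having a basis with locus $V$. Call $V$ \emph{old} at level $i$ if $i\geq2$ and $V-c$ is defined over $k(A_{i-1})$ for some $c\in A_i^n$.

\begin{proposition}\label{prop:count}
The set $\cS_i(V)$ is empty if $V$ is old at level $i$, and countably infinite otherwise.
\end{proposition}

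\begin{proof}
Suppose that $V$ is old, and let $b\in V\cap\Gamma_H^n$ be linearly independent over $A_i$. Then $b-c$ generates an atom over $A_{i-1}$, so $b\in A_i^n$, which is absurd.

Suppose now that $V$ is not old. The set $\cS_i(V)$ is at most countable by Proposition~\ref{prop:generic}(1). Choose a tight space $B\subseteq A_i$ such that $V$ is defined over $k(B)$. Repeated use of Lemma~\ref{lem:overtight} gives infinitely many distinct atoms $B\langle b\rangle$ over $B$, where $b$ is a basis with locus $V$. If none of them lies in $A_i$, they give distinct elements of $\cS_i(V)$ by Lemma~\ref{lem:atoms}(1) and (2), and we are done.

Assume that one such $b$ lies in $A_i^n$. Let $s\geq1$ be minimal with $b\in(A_s+B)^n$, so that $2\leq s\leq i$, and put $C=A_{s-1}+B$. By Lemma~\ref{lem:atoms}(1), $C\langle b\rangle$ is a simple atom over $C$. It lies in the sum of the spaces $C+E$, where $E$ runs through the atoms over $A_{s-1}$. Each $C+E$ is either $C$ or an atom over $C$. By Lemma~\ref{lem:atoms}(3), $C\langle b\rangle=C+E$ for one of them.

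Write $b=d+c$, where $d$ is a basis of $E$ over $A_{s-1}$ and $c\in C^n\subseteq A_i^n$. The locus of $d$ over $k(C)$ is $V-c$. By Lemma~\ref{lem:atoms}(1) it is defined over $k(A_{s-1})\subseteq k(A_{i-1})$. So $V$ is old, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Carry out the above constructions in $F$ and in $F'$. By \eqref{eq:socle}, \eqref{eq:explog} and Proposition~\ref{prop:count}, the spaces $A_i$ with $i\geq1$ all have the same cardinality. Hence $X$ and $X'$ both have the cardinality of the continuum. By (S) and the definition of $X$, the maps $\sigma$, $\phi$ and any bijection $X\to X'$ extend to an isomorphism $f_1\colon k(A_1)\to k(A'_1)$. It carries $A_1$ onto $A'_1$.

Here and below we use that spaces contain all torsion points. For this reason an isomorphism of algebraically closed fields which matches generators of two spaces matches the spaces themselves, whichever roots it selects.

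Suppose that $f_i\colon k(A_i)\to k(A'_i)$ carries $A_s$ onto $A'_s$ for all $s\leq i$. We choose bases of the summands of \eqref{eq:socle} on both sides.

For the first two summands, use \eqref{eq:explog}. Take bases of $k(A_i)/x(A_i)$ and of $k(A_i)^\times/y(A_i)$, represented by elements of $k(A_i)$. Lift these elements to $\Gamma_H$, and lift their images under $f_i$ to $\Gamma'_H$.

For the simple atoms, note that $V$ is old if and only if $f_i(V)$ is old. By Proposition~\ref{prop:count}, the sets $\cS_i(V)$ and $\cS'_i(f_i(V))$ have the same cardinality. The non-empty sets $\cS_i(V)$ are the isomorphism classes of simple atoms, an isomorphism $B\to C$ being a field isomorphism $k(B)\to k(C)$ over $k(A_i)$ which carries $B$ onto $C$. The same holds in $F'$. A member of $\cS_i(V)$ is isomorphic over $f_i$ exactly to the members of $\cS'_i(f_i(V))$. So the classes on the two sides correspond bijectively, and corresponding classes have the same size. We can therefore pair off the simple atoms and choose their bases so that the loci correspond under $f_i$.

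By \eqref{eq:socle} and \eqref{eq:inL}, any finitely many of the chosen tuples form a generic point over $k(A_i)$ of the product of their loci, and this product is irreducible. The same is true in $F'$. Hence $f_i$ extends to an isomorphism which matches all the chosen tuples. Extend it to the algebraic closures. The resulting map $f_{i+1}$ carries $A_{i+1}$ onto $A'_{i+1}$.

Since $x(\Gamma_H)=F$ and $x(\Gamma'_H)=F'$, the union of the $f_i$ is the required isomorphism.
\end{proof}

\section{Proofs of the main results and applications}\label{sec:applications}

\subsection{Zilber's field}

\begin{proof}[Proof of Theorem \ref{thm:A} and of Theorem \ref{thm:B}\textup{(1)}]
Take $F=\bC$ and $H=H_\cP$ for the first statement, and $F=\bC_p$ and $H=\Qb^\times$ for the second. In each case the condition on $j$ says exactly that it matches the groups $\Gamma_H$ of $F$ and of $\bB$. The field $\bB$ satisfies (S) by Lemma~\ref{lem:S}.

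If Schanuel's statement holds for $F$, then $F$ satisfies (S) by the same lemma, and Theorem~\ref{thm:unique} provides $j$. Conversely, such a $j$ transports (S) from $\bB$ to $F$, and Lemma~\ref{lem:S} gives Schanuel's statement for $F$.
\end{proof}

\subsection{The complex and $p$-adic logarithms}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(2)} and \textup{(3)}]
Assertion (2) is Theorem~\ref{thm:unique} for $F=\bC_p$, $F'=\bC$ and $H=\Qb^\times$.

For (3), note that \eqref{eq:quotient} is a homomorphism in $y$. Suppose that its image lies in a divisible group $\Delta\supset\mu$ of finite rank $r$. Taking $y=p$ gives $p\in\Delta$. Let $\lambda\in\bC$ satisfy $e^\lambda\in\Delta$. Since $\log_p$ is surjective, we have $\lambda=j(\log_py)$ for some $y$, and then $j(y)\in\Delta$. Hence
\[ \{\lambda\in\bC:e^\lambda\in\Delta\}\subseteq j\big(\log_p(j^{-1}\Delta)\big).\]
The left-hand side is a $\bQ$-vector space of dimension $r+1$, and the right-hand side has dimension $r-1$. This is impossible.
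\end{proof}

The freedom in the choice of $\phi$ allows us to match exactly the entries of the $p$-adic and archimedean regulator matrices.

\begin{corollary}
Assume $\SC_\infty$ and $\SC_p$. The isomorphism $j$ of Theorem~\ref{thm:B}\textup{(2)} can be chosen so that
\[ \operatorname{Re}\,j(\log_p\varepsilon)=\log|j(\varepsilon)|\]
for every algebraic unit $\varepsilon\in\bC_p$.
\end{corollary}

\begin{proof}
Let $E$ be the $\bQ$-vector space of algebraic units modulo $\mu$, and let $\sigma$ be the given isomorphism on algebraic numbers. The map $\log_p$ embeds $E$ in $\Lambda$. Choose a linear map $\lambda\colon E\to\Lambda'$ with $e^{\lambda(\varepsilon)}\in\sigma(\varepsilon)\mu$; it is injective. Both images have countably infinite codimension. So there is an isomorphism $\phi\colon\Lambda\to\Lambda'$ with $\phi\circ\log_p=\lambda$ on $E$, and we apply Theorem~\ref{thm:unique}.
\end{proof}

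\subsection{Automorphisms}

Taking $F=F'=\bC$ in Theorem~\ref{thm:unique} gives the following result.

\begin{corollary}
Assume $\SC_\infty$, let $\cP$ be an infinite set of primes, and let $\Lambda$ be the $\bQ$-span of $2\pi i$ and of the numbers $\log\ell$ with $\ell\in\cP$. Any automorphism of $\Qb$ and any $\bQ$-linear automorphism of $\Lambda$ have a common extension to a field automorphism $j$ of $\bC$ such that $j(e^x)/e^{j(x)}\in H_\cP$ for all $x\in\bC$.\qed
\end{corollary}

\end{document}
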